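\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Gauge-invariant (2+1)-dimensional integrable hierarchies \\ for matrix linear problems of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manakov triads are classified for $r\times r$ linear problems of order $d$ in two variables with simple characteristics. A generic problem has triads of order at least two exactly when $d\le2$, or $d=3$ and $r\le2$. For self-adjoint and skew-adjoint problems the list is $d\le2$, or $d=3$ and $r\le4$, or $d=4$ and $r=1$. In every listed case $rd$ infinite series of flows are constructed, and they are shown to close and commute on gauge invariants. An analogue of the Nizhnik--Veselov--Novikov equation for the fourth-order operator is given explicitly.
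\end{abstract}

\section{Introduction}

Gauge transformations of auxiliary linear problems have long been used to organize integrable nonlinear equations \cite{ZS,ZT,K82}. In 2+1 dimensions many such equations come from Manakov's triads \cite{Man}. The best known are the Nizhnik--Veselov--Novikov (NVN) equation \cite{Niz,VN} and the dispersive long-wave system \cite{BLP}. Both belong to the scalar operator
\begin{equation}
\partial_\xi\partial_\eta+u_1\partial_\xi+v_1\partial_\eta+u_0. \label{laplace}
\end{equation}
Dubrovsky and Gramolin \cite{DG} wrote its flows of orders two and three in terms of Laplace invariants. They pointed out that the corresponding description for matrix problems, begun in \cite{YA}, was incomplete.

Further scalar examples were treated in \cite{DG2}, and invariants of more general linear operators were found in \cite{AY,LY,HS}. Flows of all orders for first-order systems and for (\ref{laplace}) belong to the multicomponent KP and BKP hierarchies \cite{DJKM,KL}. For the NVN hierarchy see \cite{KN} and especially Carpentier \cite{Car}, whose use of pseudodifferential operators modulo a left ideal is followed below. Konopelchenko, Mart\'{\i}nez Alonso and Medina \cite{KMM} obtained hierarchies for some higher-order scalar operators with multiple characteristics, such as $\partial_x^3-\partial_y^2+\cdots$.

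The present paper determines for which orders and matrix sizes such a theory exists. The auxiliary linear problems are
\begin{gather}
L\psi=\sum_{a+b\le d}\tfrac12\bigl(U_{ab}\partial_x^a\partial_y^b+\partial_x^a\partial_y^bU_{ab}\bigr)\psi=0, \label{L}\\
\psi_t=A\psi. \label{A}
\end{gather}
Here $A$ is a differential operator of any order, and all coefficients are $r\times r$ matrices, holomorphic near $x=y=0$. The leading coefficients of $L$ are field variables too. The characteristics are assumed simple: at the origin the symbol
\[
\sigma(\lambda)=\sum_bU_{d-b,b}\lambda^b=\sigma_d\lambda^d+\cdots
\]
has invertible $\sigma_d$, and $\det\sigma$ has $N=rd$ distinct roots $\lambda_1,\dots,\lambda_N$. The residue of $\sigma^{-1}$ at $\lambda_j$ is denoted by $R_j$.

Two classes of problems are studied:
\begin{itemize}
\item (i) the \emph{general} class, with gauge transformations $L\to hLg$, where $g,h$ are invertible matrix functions;
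\item (ii) the \emph{symmetric} class $L^*=(-1)^dL$, that is $U_{ab}^T=(-1)^{d-a-b}U_{ab}$, with gauge transformations $L\to g^TLg$.
\end{itemize}
For $d=2$, $r=1$ they lead to the dispersive long-wave system and to the NVN equation respectively.

The compatibility condition of (\ref{L}) and (\ref{A}) is the triad equation
\begin{equation}
L_t=BL-LA. \label{triad}
\end{equation}
Accordingly, differential operators $A,B$ are said to form a \emph{triad} with $L$ if $\ord(BL-LA)\le d$. A left multiple of $L$ may be added to $A$, so we take $A$ of degree less than $d$ in $\partial_y$. Its order is then the \emph{order of the triad}. Gauge transformations and changes of coordinates give triads of order at most one.

For $d=3$ the operator $L$ is called \emph{regular} if at the origin the $R_j$ span all matrices in class (i), or all symmetric matrices in class (ii). For $d\ne3$ every $L$ counts as regular. The operator is called \emph{generic} in its class if the free entries of the $U_{ab}$ satisfy no nontrivial polynomial differential equation with rational constant coefficients. This holds whenever their Taylor coefficients are algebraically independent over $\mathbb Q$.

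The main result of the paper concerns the two lists
\begin{equation}
\begin{aligned}
&\text{(i)}&&d\le2,\ r\text{ arbitrary};&&(d,r)=(3,1),\ (3,2);\\
&\text{(ii)}&&d\le2,\ r\text{ arbitrary};&&(d,r)=(3,1),\ (3,2),\ (3,3),\ (3,4),\ (4,1).
\end{aligned}\label{list}
\end{equation}

\begin{theorem}
{\rm (a)} Let $(d,r)$ be in the list of its class. Then regular symbols form a nonempty Zariski open set. A regular $L$ has a triad of order $n$ for each of its $N$ characteristics and each $n\ge2$; in class {\rm (ii)}, $n$ is odd and $B=-A^*$. These triads define evolution equations for $L$ and its nonlocal variables. The equations induce closed systems for the gauge invariants, and all these systems commute.

{\rm (b)} If $(d,r)$ is not in the list, a generic operator of the class has no triad of order two or more.
\end{theorem}

For $d\le2$, part (a) is a variable-coefficient form of the known constructions cited above. The new content is the cases $d\ge3$ and the completeness of the lists. In particular, the NVN hierarchy has an analogue for self-adjoint scalar operators of order four, and for generic scalar operators of no higher order.

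The paper is arranged as follows. In section~\ref{s2} the compatibility condition is split along the characteristics. Part (a) is proved in section~\ref{s3}, and the fourth-order system is written out in section~\ref{s4}. Part (b) is proved in section~\ref{s5}.

\section{Compatibility condition for linear problems in general position}
\label{s2}

Let $\mathcal O$ be the ring of holomorphic germs, $\partial=\partial_x$, and $\Psi=\mathcal O((\partial^{-1}))$ the ring of formal pseudodifferential operators. Let $\mathcal E$ be the ring of $r\times r$ matrices over $\Psi[\partial_y]$. Its elements are written as $X=\sum X_{ab}\partial^a\partial_y^b$, and $\partial^a\partial_y^b$ has order $a+b$. The parts with $a\ge0$ and $a<0$ are denoted by $X_+$ and $X_-$. If $\ord X\le m$, the symbol of $X$ at order $m$ is $\hat X(\lambda)=\sum_bX_{m-b,b}\lambda^b$. Symbols multiply, and $X^*$ has symbol $(-1)^m\hat X^T$.

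We write $X\equiv Y$ if $X-Y\in\mathcal EL$, and call $X$ \emph{reduced} if its degree in $\partial_y$ is less than $d$. Every $X$ is congruent to a unique reduced operator. This operator has no greater order than $X$, and is differential if $X$ is.

Since the roots are simple, $R_j=e_jf_j^T$, where
\begin{equation}
\sigma(\lambda_j)e_j=0,\qquad f_j^T\sigma(\lambda_j)=0,\qquad f_j^T\sigma'(\lambda_j)e_j=1. \label{ef}
\end{equation}
One component of $e_j$ is normalized to be $1$. We shall use the matrix polynomials
\begin{equation}
P_j(\lambda)=\frac{R_j\sigma(\lambda)}{\lambda-\lambda_j}=R_j\sigma_d\lambda^{d-1}+\cdots,\qquad P_j(\lambda_l)e_l=\delta_{jl}e_j. \label{P}
\end{equation}
In class (ii), $R_j^T=R_j$ and $\sigma P_j=P_j^T\sigma$.

A scalar operator $\Lambda_j=\lambda_j\partial+\cdots\in\Psi$ defines an action of $\mathcal E$ on columns $a\in\Psi^r$. Matrices over $\Psi$ act by left multiplication, and
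\[
\partial_y\cdot a=a_y+a\Lambda_j.
\]
If $a=a_n\partial^n+\cdots$ and $\ord X\le m$, then $X\cdot a=\hat X(\lambda_j)a_n\partial^{m+n}+\cdots$. The first lemma is a formal version of the usual decoupling of a hyperbolic system \cite{Tay75}.

\begin{lemma}\label{l1}
For each $j$ there are $\Lambda_j$ and a column $E_j=e_j+O(\partial^{-1})$ with $L\cdot E_j=0$. The map $X\mapsto(X\cdot E_1,\dots,X\cdot E_N)$ is an order-preserving bijection from reduced operators onto $N$-tuples of columns.
\end{lemma}

\begin{proof}
Start with $E_j=e_j$, $\Lambda_j=\lambda_j\partial$. Suppose that $\ord(L\cdot E_j)\le d-k$, $k\ge1$. Adding $\tilde e\,\partial^{-k}$ to $E_j$ and $\tilde\lambda\,\partial^{1-k}$ to $\Lambda_j$ changes the coefficient of $\partial^{d-k}$ by
\begin{equation}
\sigma(\lambda_j)\tilde e+\tilde\lambda\,\sigma'(\lambda_j)e_j. \label{step}
\end{equation}
By (\ref{ef}) this coefficient can be cancelled. The solution is unique if the normalized component of $\tilde e$ is zero, which we always require.

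On symbols the map of the lemma is $\hat X\mapsto(\hat X(\lambda_j)e_j)_j$. It is injective at each point, because $\hat X\sigma^{-1}=\sum_j\hat X(\lambda_j)R_j/(\lambda-\lambda_j)$ when $\deg\hat X<d$. Both spaces have dimension $r^2d$, so it is bijective. The claim follows order by order.
\end{proof}

The following feature of the recursion will be needed in section~\ref{s5}.
\begin{itemize}
\item[$(*)$] Step $k$ involves only the $U_{ab}$ with $a+b\ge d-k$. The matrix $U_{d-k,0}$ enters linearly and undifferentiated. Its contribution to $(\tilde e,\tilde\lambda)$ is the first variation of $(e_j,\lambda_j)$ under $\sigma\to\sigma+\varepsilon U_{d-k,0}$. In particular it contributes $-\tr(R_jU_{d-k,0})$ to $\tilde\lambda$.
\end{itemize}

For $z\in\Psi$ put $z^\sharp=z_y-[\Lambda_j,z]$, so that
\begin{equation}
\partial_y\cdot(az)=(\partial_y\cdot a)z+az^\sharp. \label{sharp}
\end{equation}
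Let $\mathcal Z_j$ be the algebra of solutions of $z^\sharp=0$. For $z=\sum z_k\partial^k$ this equation is the triangular system
\begin{equation}
z_{k,y}=\lambda_jz_{k,x}-k\lambda_{j,x}z_k+(\text{terms linear in }\partial_x^az_l,\ l>k). \label{transport}
\end{equation}
It can be solved with arbitrary data on $y=0$.

\begin{lemma}\label{l2}
For the $j$th action, $L\cdot a=0$ if and only if $a\in E_j\mathcal Z_j$. Further, $\ord(L\cdot a)\le d$ if and only if $a=E_jz+ce_j\partial+(\text{order}\le0)$ with $z\in\mathcal Z_j$, $c\in\mathcal O$.
\end{lemma}

\begin{proof}
Sufficiency follows from (\ref{ef}) and (\ref{sharp}). Conversely, let $\ord a=n$. If the coefficient of $\partial^{n+d}$ in $L\cdot a$ vanishes, then $a=E_jc\,\partial^n+b\,\partial^{n-1}+\cdots$. By (\ref{sharp}) the next coefficient of $L\cdot a$ is
\[
\sigma(\lambda_j)b+(c_y-\lambda_jc_x+n\lambda_{j,x}c)\,\sigma'(\lambda_j)e_j.
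\]
If it vanishes too, multiplication by $f_j^T$ shows that $c\,\partial^n$ is the leading term of some $z\in\mathcal Z_j$. Subtracting $E_jz$ lowers the order of $a$. This can be repeated indefinitely if $L\cdot a=0$, and as long as $n\ge2$ if $\ord(L\cdot a)\le d$. In the latter case only the first condition remains at $n=1$.
\end{proof}

For $z=(z^1,\dots,z^N)\in\Psi^N$ let $\Phi(z)$ be the reduced operator with $\Phi(z)\cdot E_j=E_jz^j$. Explicitly,
\begin{equation}
\Phi(z)=\sum_jE_jz^jG_j, \label{Phi}
\end{equation}
where the $G_j$ are the reduced rows with $G_j\cdot E_l=\delta_{jl}$. If $z^j=c_j\partial^n+\cdots$, the symbol of $\Phi(z)$ at order $n$ is $\sum c_jP_j$. Let $\mathcal S$ be the set of reduced operators of order at most one whose symbol at order one has the form $\sum c_jP_j$, $c_j\in\mathcal O$.

By Lemma~\ref{l1}, $A$ belongs to a triad exactly when $\ord(LA\cdot E_j)\le d$ for all $j$. So by Lemma~\ref{l2}, \emph{a reduced differential operator $A$ belongs to a triad if and only if}
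\begin{equation}
A=\Phi(z)-S,\qquad z^j\in\mathcal Z_j,\qquad S\in\mathcal S. \label{crit}
\end{equation}
If the order of the triad is at least two, it equals $\max_j\ord z^j$. The same lemmas show that $\Phi$ is an algebra isomorphism
\begin{equation}
\mathcal Z_1\oplus\dots\oplus\mathcal Z_N\longrightarrow\mathcal A=\{Z\in\mathcal E: LZ\equiv0\}/\mathcal EL. \label{alg}
\end{equation}

\section{Manifestly gauge-invariant formulation of the hierarchies}
\label{s3}

Throughout this section $(d,r)$ belongs to the list (\ref{list}).

\paragraph{Regular symbols.}
Regularity is a Zariski open condition, so for $d=3$ one example is enough. Take $\sigma=\mathrm{diag}(q_1,\dots,q_r)+\varepsilon\tau$. Here the $q_a$ are cubics with $3r$ distinct roots, and $\tau$ is an off-diagonal matrix of quadratic polynomials. Let $I_{ab}$ be the matrix units. The residue of $\sigma^{-1}$ near a root $\mu$ of $q_a$, divided by its $(a,a)$ entry, is
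\[
\widetilde R_\mu=I_{aa}-\varepsilon\sum_{b\ne a}\frac{\tau_{ab}(\mu)I_{ab}+\tau_{ba}(\mu)I_{ba}}{q_b(\mu)}+O(\varepsilon^2).
\]
Let $\ell_1,\dots,\ell_r$ be linear polynomials. The residues of $\ell_a/q_a$ sum to zero, and so do those of $\ell_b\tau_{ab}/(q_aq_b)$. Hence
\begin{gather*}
\lim_{\varepsilon\to0}\frac1\varepsilon\sum_a\sum_{q_a(\mu)=0}\frac{\ell_a(\mu)}{q_a'(\mu)}\widetilde R_\mu=-\sum_{a\ne b}\theta_{ab}(\ell_a-\ell_b)I_{ab},\\
\theta_{ab}(\ell)=\sum_{q_a(\mu)=0}\frac{\ell(\mu)\tau_{ab}(\mu)}{q_a'(\mu)q_b(\mu)}.
\end{gather*}
A suitable $\tau_{ab}$ makes $\theta_{ab}$ any prescribed linear functional.

In class (i) with $r=2$ take $\theta_{12}(\ell)=\ell(0)$ and $\theta_{21}(\ell)=\ell'(0)$. In class (ii) with $r\le4$ take $\ell(0)$ for the pairs $12,23,34$ and $\ell'(0)$ for the pairs $13,14,24$, as far as they occur. Neither set of pairs contains a cycle; such splittings into trees are familiar from rigidity theory \cite{Tay84}. The limit therefore runs through all off-diagonal matrices of the class. As $\widetilde R_\mu\to I_{aa}$, the symbol is regular for small $\varepsilon\ne0$.

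\paragraph{Nonlocal variables.}
Choose $K_j\in\Phi(\mathcal Z_j)$ of order one, with symbol $c_jP_j$, $c_j(0)\ne0$. Then
\begin{equation}
LK_j\equiv0,\qquad K_jK_l\equiv0\quad(j\ne l). \label{K}
\end{equation}
The coefficients of the $K_j$ are the nonlocal variables. They are found from (\ref{transport}) by integration along characteristics, like the term $\partial_\eta^{-1}u_\xi$ of the NVN equation.

In class (ii) one more condition is imposed. If $LZ=CL$, then $Z^\dagger=C^*$ satisfies $LZ^\dagger=Z^*L$. This defines an anti-involution of $\mathcal A$ that takes reduced operators to reduced operators. Since $\sigma P_j=P_j^T\sigma$, it multiplies a symbol $\sum c_jP_j$ of order $n$ by $(-1)^n$. The algebras $\mathcal Z_j$ have no zero divisors, so their units are the minimal idempotents of $\mathcal A$. The map $\dagger$ permutes these units and fixes their symbols $P_j$. It therefore preserves each $\Phi(\mathcal Z_j)$. Replacing $K_j$ by $\frac12(K_j-K_j^\dagger)$, we obtain
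\begin{equation}
LK_j+K_j^*L=0. \label{Kodd}
\end{equation}
For $d=2$, $r=1$ this is the relation used in \cite{Car}.

\paragraph{The triads.}
Let $L$ be regular. Put $J=\emptyset$ for $d\le2$ and $J=\{3,4\}$ for $d=4$. For $d=3$ choose $J$ so that the $R_j$, $j\in J$, form a basis of the span of all residues. Let $\mathcal S_J\subset\mathcal S$ be defined by $c_j=0$ for $j\notin J$.

\begin{lemma}\label{l3}
Let $Z$ be the reduced form of $K_i^n$, with $n$ odd in class {\rm (ii)}. There is $S\in\mathcal S_J$ such that $A=Z-S$ is differential. It is unique up to adding a matrix function $v_0$.
\end{lemma}

\begin{proof}
We need $S=Z_-+V$ with $V$ differential. The operator $Z_-$ has order at most $d-2$. Its symbol at this order is $w\lambda^{d-1}$, where $w$ is the coefficient of $\partial^{-1}\partial_y^{d-1}$ in $Z$. For $d\le2$ the solutions are thus $V=v_0$. For $d\ge3$ we need $\ord Z_-\le1$, and the symbol of $Z_-$ at order one must agree with $\sum_{j\in J}c_jP_j$ modulo linear polynomials.

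In class (ii) we have $LZ+Z^*L=0$, so $LZ_-+(Z_-)^*L$ is differential. Its symbol at order $2d-2$ is $(\sigma w+(-1)^dw^T\sigma)\lambda^{d-1}$. This cannot contain $\lambda^{2d-1}$, and so
\begin{equation}
\sigma_dw+(-1)^dw^T\sigma_d=0. \label{parity}
\end{equation}

For $d=3$ the condition to be met is $\sum_{j\in J}c_jR_j=w\sigma_3^{-1}$. In class (ii) the right side is symmetric by (\ref{parity}). By regularity there is a unique solution in both classes.

For $d=4$, $r=1$, equation (\ref{parity}) gives $w=0$, that is $\ord Z_-\le1$. The combinations of $P_3,P_4$ are the cubics vanishing at $\lambda_1,\lambda_2$. Exactly one of them agrees with a given cubic modulo linear polynomials.
\end{proof}

By (\ref{crit}), $A$ belongs to a triad of order $n$. In class (i), $B$ is determined up to a function. In class (ii) we may take $B=-A^*$. Indeed, $-A^*L-LA=LS+S^*L$ has the symmetry of $L$, and its symbol $\sigma\hat S-\hat S^T\sigma$ at order $d+1$ vanishes. The flow with index $(i,n)$ is
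\begin{equation}
L_t=BL-LA,\qquad K_{j,t}=\text{reduced form of }[A,K_j]. \label{flow}
\end{equation}

These equations preserve all the constraints. First, $[A,K_j]\equiv[K_j,S]$. The matrices $\hat K_j(\lambda_l)$ and $\hat S(\lambda_l)$ share the eigenvector $e_l$, so $\ord K_{j,t}\le1$ by Lemma~\ref{l1}. Second, to first order in $t$, (\ref{flow}) is the substitution
\[
L\to(1+tB)L(1-tA),\qquad K_j\to(1+tA)K_j(1-tA),
\]
followed by reduction. It induces an isomorphism of the algebras (\ref{alg}), which respects $\dagger$ if $B=-A^*$. So (\ref{K}) and (\ref{Kodd}) persist, and $Z_t\equiv[A,Z]$ for the reduced form $Z$ of any power of any $K_j$.

Given $L$ and the $K_j$, the operators $A$ and $B$ are found by algebraic operations and differentiations alone. The identities above may therefore be differentiated along the flows.

\paragraph{Commutativity.}
Let $D_1,D_2$ be the time derivatives of two flows, with operators $A_a=Z_a-S_a$. Put $\Omega=D_2A_1-D_1A_2+[A_1,A_2]$. Differentiation of (\ref{flow}) gives
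\begin{equation}
[D_2,D_1]L\equiv-L\Omega,\qquad [D_2,D_1]K_j\equiv[\Omega,K_j]. \label{comm}
\end{equation}
For the second formula write $D_aK_j=[A_a,K_j]+C_aL$. The extra terms in $D_2D_1K_j$ are congruent to $-C_1LA_2-C_2LA_1$, which is symmetric and cancels. By the first formula, $\Omega$ belongs to a triad.

From $D_aZ_b\equiv[A_a,Z_b]$ and $[Z_1,Z_2]\equiv0$ we get
\begin{equation}
\Omega\equiv D_1S_2-D_2S_1+[S_1,S_2]. \label{Omega}
\end{equation}
The common eigenvectors again give $\ord(\Omega\cdot E_l)\le1$ for all $l$. By Lemma~\ref{l2} the reduced form of $\Omega$ lies in $\mathcal S$.

Let $l\notin J$. Then $\hat S_a(\lambda_l)e_l=0$, so $S_a\cdot E_l=b_a+O(\partial^{-1})$. From $D_aL\equiv LS_a$ we obtain $(D_a\sigma)(\lambda_l)e_l=\sigma(\lambda_l)b_a$. Differentiating $\sigma(\lambda_l)e_l=0$ now gives
\[
\sigma(\lambda_l)(b_a+D_ae_l)+(D_a\lambda_l)\sigma'(\lambda_l)e_l=0.
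\]
Hence $D_a\lambda_l=0$, and $b_a+D_ae_l$ is proportional to $e_l$. In particular $(D_b\hat S_a)(\lambda_l)e_l=-\hat S_a(\lambda_l)D_be_l$. By (\ref{Omega}) the coefficient of $\partial$ in $\Omega\cdot E_l$ is
\[
\hat S_1(\lambda_l)(b_2+D_2e_l)-\hat S_2(\lambda_l)(b_1+D_1e_l)=0.
\]

So the reduced form of $\Omega$ is a differential operator in $\mathcal S_J$. By the uniqueness in Lemma~\ref{l3} it is a function $v$. Then (\ref{comm}) reads
\[
[D_2,D_1]L=\tilde vL-Lv,\qquad[D_2,D_1]K_j=[v,K_j],
\]
where $\tilde v$ is a function because the left side has order at most $d$. In class (ii) the left side equals $-\Omega^*L-L\Omega$, and comparison of degrees in $\partial_y$ gives $\tilde v=-v^T$. Thus \emph{the commutator of two flows is an infinitesimal gauge transformation}.

Under a gauge transformation $K_j$, $Z$ and $\mathcal S_J$ are conjugated by $g$. Hence so is $A$, up to a change of $v_0$. Changing $v_0$, or the free function in $B$, adds an infinitesimal gauge transformation to the flow. The time derivative of an invariant is therefore again an invariant, independent of these choices, and the flows commute on invariants. Part (a) is proved.

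\paragraph{The invariants.}
For $d\ge2$ a complete set of invariants is easy to give when $e_1,\dots,e_{r+1}$ are in general position. Choose $g$ so that these vectors become proportional to the basis vectors and to their sum. Only a scalar factor in $g$ remains.

In class (ii) this factor is fixed, up to an irrelevant sign, by making one entry of $\sigma_d$ equal to $1$. The coefficients of the resulting $L$ and $K_j$ are the invariants.

In class (i) choose $h$ so that $\sigma_d=1$. Let $\sigma^{(1)}(\lambda)$ be the polynomial formed from the terms of $L$ of order $d-1$. Define $u_1,v_1$ by
\[
u_1-\lambda_jv_1=\tr\bigl(R_j\sigma^{(1)}(\lambda_j)\bigr),\qquad j=1,2.
\]
Under $L\to g^{-1}Lg$ with scalar $g$, the polynomial $\sigma^{(1)}$ gains $(\ln g)_x(d\,\sigma-\lambda\sigma')+(\ln g)_y\sigma'$. By (\ref{ef}), $v_1$ gains $(\ln g)_x$ and $u_1$ gains $(\ln g)_y$. Put $\nabla_x=\partial_x+v_1$, $\nabla_y=\partial_y+u_1$, and write
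\begin{equation}
L=\sum W_{ab}\nabla_x^a\nabla_y^b,\qquad w_1=[\nabla_x,\nabla_y]=u_{1x}-v_{1y}. \label{inv}
\end{equation}
The $W_{ab}$, $w_1$ and the coefficients of the $K_j$ in powers of $\nabla_x,\nabla_y$ are invariant. They determine $(L,K_j)$ up to gauge, since $w_1$ determines $(v_1,u_1)$ up to a gradient. For the operator (\ref{laplace}), the invariants (\ref{inv}) are equivalent to the invariants $w_1,w_2$ of \cite{DG}.

\paragraph{Dispersion law.}
For $N\ge2$ the flows on invariants are not trivial. Take $L$ homogeneous with constant coefficients, $K_j=\partial P_j(\partial_y\partial^{-1})$ and $A=\partial^nP_i(\partial_y\partial^{-1})$. Consider a perturbation $e^{px+qy}\Theta(\partial_x,\partial_y)$ of $L$. For $j\ne i$ define $k_i,k_j$ by $k_i-k_j=p$ and $\lambda_ik_i-\lambda_jk_j=q$. The amplitude $\chi=f_i^T\Theta(k_j,\lambda_jk_j)e_j$ vanishes on perturbations of the form $XL-LY$, in particular on gauge and coordinate changes. Linearization of (\ref{triad}) gives
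\begin{equation}
\chi_t=\Bigl(\frac{q-\lambda_jp}{\lambda_i-\lambda_j}\Bigr)^n\chi.
\end{equation}

\section{Manifestly gauge-invariant formulation of a fourth-order analogue of the NVN equation}
\label{s4}

Let $L$ be scalar, self-adjoint and of order four. Its simplest triad is best written in characteristic coordinates $\xi,\eta$, in the gauge where $\partial_\xi^3\partial_\eta$ has coefficient $1$. With $\{\,,\}$ denoting the anticommutator,
\begin{equation}
\begin{aligned}
L={}&\partial_\xi^3\partial_\eta+\partial_\xi\partial_\eta\,p_1\partial_\xi\partial_\eta+\tfrac12\partial_\eta\{p_2,\partial_\xi\partial_\eta\}\partial_\eta\\
&+\partial_\xi\,p_3\partial_\xi+\tfrac12\{p_4,\partial_\xi\partial_\eta\}+\partial_\eta\,p_5\partial_\eta+p_6.
\end{aligned}\label{L4}
\end{equation}
The six functions $p_k$ are gauge invariants. We have $L=\partial_\eta M+Q$, where
\begin{gather*}
M=\partial_\xi^3+\partial_\xi\,p_1\partial_\xi\partial_\eta+\tfrac12\{p_2,\partial_\xi\partial_\eta\}\partial_\eta+\tfrac12\{p_4,\partial_\xi\}+p_5\partial_\eta,\\
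Q=\partial_\xi\,p_3\partial_\xi-\tfrac12p_{4\eta}\partial_\xi+p_6.
\end{gather*}
Self-adjointness gives also $L=-M^*\partial_\eta+Q^*$. Consequently
\[
LM+M^*L=Q^*M+M^*Q.
\]
The right side is self-adjoint of order at most five, hence at most four. It contains neither $\partial_\eta^4$ nor $\partial_\xi\partial_\eta^3$. Its coefficients at $\partial_\xi^4$ and $\partial_\xi^3\partial_\eta$ are
\begin{gather*}
h_0=p_{4\eta}-(p_1p_3)_\eta-3p_{3\xi},\\
h_1=p_1p_{4\eta}-p_3p_{2\eta}+2p_3p_{1\xi}-2p_1p_{3\xi}-2p_2p_{3\eta}.
\end{gather*}
For $V=\alpha\partial_\xi+\gamma$ the corresponding coefficients of $LV+V^*L$ are $\alpha_\eta$ and $2(\gamma+\alpha_\xi+p_1\alpha_\eta)$, and there is no term $\partial_\eta^4$. So $A=M+V$, $B=-A^*$ give the system
\begin{gather}
L_t=-(Q^*M+M^*Q)-LV-V^*L, \label{NVN4}\\
\alpha=3\partial_\eta^{-1}p_{3\xi}+p_1p_3-p_4,\qquad\gamma=-\alpha_\xi-p_1\alpha_\eta-\tfrac12h_1,
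\end{gather}
which preserves the form (\ref{L4}). It is a closed system of six evolution equations for the invariants $p_k$; one of them is $p_{2t}=\alpha p_{2\xi}-2\gamma p_2$. Its only nonlocal term is of NVN type. Unlike in the NVN case, the web of characteristics, described by $p_1$ and $p_2$, evolves in time.

\section{Absence of triads for other orders and matrix sizes}
\label{s5}

Let $d\ge3$, and let $L$ be generic in its class and have a triad of order at least two. We show that $(d,r)$ is in the list.

Let $F$ be the field generated over $\mathbb Q$ by the roots $\lambda_j$ and all derivatives $u_{ab}=\partial_x^a\partial_y^bu$ of the free entries $u$. The $u_{ab}$ are algebraically independent, so the derivations $\partial/\partial u_{ab}$ act on $F$. The coefficients of $E_j$, $\Lambda_j$ and $G_j$ belong to $F$.

\begin{lemma}\label{l4}
Fix a free entry $u$, and let $\phi_1,\dots,\phi_s\in F$. Suppose that each $\phi_{k,y}$ is a polynomial in the $\partial_x^a\phi_l$ whose coefficients do not depend on the $u_{ab}$ with $b\ge1$. Then the $\phi_k$ do not depend on any $u_{ab}$.
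\end{lemma}

\begin{proof}
Otherwise choose $k,a,b$ with $\partial\phi_k/\partial u_{ab}\ne0$ and $b$ maximal. Then $\partial\phi_{k,y}/\partial u_{a,b+1}=\partial\phi_k/\partial u_{ab}\ne0$, whereas the polynomial does not depend on $u_{a,b+1}$.
\end{proof}

Write the triad in the form (\ref{crit}), and move the terms of order at most one of the $z^j$ into $S$. The remaining coefficients $z^j_k$, $k\ge2$, satisfy (\ref{transport}) and are not all zero. Let $\mathcal R$ be the $F$-span of the $R_j$, and let $w$ be the coefficient of $\partial^{-1}\partial_y^{d-1}$ in $\Phi(z)$. Since $\Phi(z)_-=S_-$,
\begin{equation}
\ord\Phi(z)_-\le1,\qquad \ell(w\sigma_d^{-1})=0 \label{obs}
\end{equation}
for every linear form $\ell$ over $F$ that vanishes on $\mathcal R$. For $d\ge4$ the second condition follows from the first. By (\ref{Phi}), all these conditions are $F$-linear in the $\partial_x^az^j_k$.

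\paragraph{Step 1: reduction to one arbitrary function.}
The idea here is that modules defined by generic operators are simple; compare \cite{BL}. List the $z^j_k$ by decreasing $k$. For each initial segment of the list form the $F$-span of all $x$-derivatives of its members, including the members themselves. By (\ref{transport}) these spans are closed under $\partial_x$ and $\partial_y$. Let $z^i_m$ be the last member at which the span grows. Let $\mathcal W$ be the quotient of the full span by the span preceding $z^i_m$. It is spanned by the $\partial_x^ac$, where $c\ne0$ is the class of $z^i_m$, and
\begin{equation}
c_y=\lambda_ic_x-m\lambda_{i,x}c. \label{c}
\end{equation}

The $\partial_x^ac$ are linearly independent over $F$. Otherwise let $\Gamma=\partial^s+\gamma_1\partial^{s-1}+\dots+\gamma_s$, $s\ge1$, be of minimal order with $\Gamma c=0$. By (\ref{c}) the operator
\[
\Gamma_y+\Gamma\circ(\lambda_i\partial-m\lambda_{i,x})-\bigl(\lambda_i\partial+(s-m)\lambda_{i,x}\bigr)\circ\Gamma
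\]
annihilates $c$. Its order is less than $s$, so it is zero. By Lemma~\ref{l4}, applied to every $u$, the $\gamma_k$ are constants. The term of order zero then gives $m\Gamma(\lambda_{i,x})+(s-m)\gamma_s\lambda_{i,x}=0$. This is impossible, because only the term $m\partial_x^{s+1}\lambda_i$ contains derivatives of order $s+1$ of the entries of $\sigma$.

From now on replace all $z^j_k$ by their classes in $\mathcal W$. Equations (\ref{transport}) and (\ref{obs}) remain true. Suppose that $z^j\ne0$ for some $j\ne i$, with leading coefficient $\phi\,\partial_x^sc+(\text{lower derivatives})$, $\phi\ne0$. The terms with $\partial_x^{s+1}c$ in (\ref{transport}) give $\lambda_i=\lambda_j$, which is false. Hence
\begin{equation}
z^j=0\quad(j\ne i),\qquad z^i=c\,\partial^m+\sum_{2\le k<m}Q_k(c)\,\partial^k,\qquad Q_k\in F[\partial_x]. \label{local}
\end{equation}

\paragraph{Step 2: a bound for the order.}
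Put $\kappa=1$ in class (i) and $\kappa=2$ in class (ii). Let $u$ be a free entry of $U_{d-\kappa,0}$. The equations (\ref{transport}) with $k\ge m-\kappa$ involve $\Lambda_i$ only down to the term $\partial^{1-\kappa}$. By $(*)$ and Lemma~\ref{l4}, \emph{the $Q_k$ with $k\ge m-\kappa$ do not depend on $u$ or its derivatives}.

Suppose that $m-\kappa\ge2$. Then $u_x$ occurs in the equation with $k=m-\kappa$ in a single term,
\[
m\tr\bigl(R_i\,\partial U_{d-\kappa,0}/\partial u\bigr)\,u_xc.
\]
The matrix $U_{d-\kappa,0}$ is arbitrary in class (i), and is an arbitrary symmetric matrix in class (ii). So this trace is nonzero for some $u$, a contradiction. Thus $m\le\kappa+1$.

On the other hand, $\Phi(z)$ contains the nonzero term $cR_i\sigma_d\,\partial^{m-d+1}\partial_y^{d-1}$ of order $m\ge2$. By (\ref{obs}), $m\ge d-1$. With $\nu=m-d+2$, the remaining possibilities are
\begin{equation}
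\begin{aligned}
&\text{(i)}&&(d,m,\nu)=(3,2,1);\\
&\text{(ii)}&&(d,m,\nu)=(3,2,1),\ (4,3,1),\ (3,3,2).
\end{aligned}\label{cases}
\end{equation}

\paragraph{Step 3: a bound for the matrix size.}
Let $T$ be a constant rational matrix, with $T^T=(-1)^\nu T$ in class (ii). The shift $U_{d-\nu,0}\to U_{d-\nu,0}+\varepsilon T$ defines a derivation $\delta$ of $F$ that commutes with $\partial_x,\partial_y$ and annihilates $\sigma$. By Step 1 it extends to $\mathcal W$ with $\delta(\partial_x^ac)=0$. Let a dot denote the first variation under $\sigma\to\sigma+\varepsilon T$. By $(*)$,
\[
\delta E_j=\dot e_j\partial^{-\nu}+\cdots,\qquad\delta\Lambda_j=\dot\lambda_j\partial^{1-\nu}+\cdots.
\]
Also $\delta z^i=\zeta\,\partial^{m-\nu}+\cdots$ for some $\zeta\in\mathcal W$. This is clear for $\nu=1$, and follows from Step 2 for $\nu=2$.

Apply $\delta$ to $\Phi(z)\cdot E_j=E_jz^j$. It follows that $(\delta\Phi(z))\cdot E_j$ has order at most $m-\nu=d-2$, and its coefficient at that order is
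\[
\delta_{ij}(c\,\dot e_i+\zeta e_i)-c\bigl(P_i(\lambda_j)\dot e_j+\dot\lambda_jP_i'(\lambda_j)e_j\bigr)=\bigl(c\dot P_i+\zeta P_i\bigr)(\lambda_j)\,e_j.
\]
The equality is the variation of the second formula in (\ref{P}). By Lemma~\ref{l1}, $\delta\Phi(z)$ has symbol $c\dot P_i+\zeta P_i$ at order $d-2$. Hence $\delta w=(c\dot R_i+\zeta R_i)\sigma_d$. The space $\mathcal R$ is spanned by matrices annihilated by $\delta$, so (\ref{obs}) gives
\begin{equation}
\dot R_i\in\mathcal R. \label{tangent}
\end{equation}

This condition is linear in $T$, so it holds also for $T$ with entries in $F$. Take $T=-\sigma(\lambda_i)X-Y\sigma(\lambda_i)$. Here $X,Y$ are arbitrary in class (i), and $Y=(-1)^\nu X^T$ in class (ii). To first order, $\sigma(\lambda_i)+\varepsilon T=(1-\varepsilon Y)\sigma(\lambda_i)(1-\varepsilon X)$. So $\lambda_i$ does not move, and $\dot R_i=XR_i+R_iY$ modulo $R_i$. Therefore
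\begin{equation}
XR_i+R_iY\in\mathcal R. \label{XY}
\end{equation}

In class (ii) with $\nu=1$ the matrix (\ref{XY}) is skew, while $\mathcal R$ consists of symmetric matrices. So it vanishes for all $X$, which forces $r=1$. By (\ref{cases}), $(d,r)$ is $(3,1)$ or $(4,1)$.

In the other cases $d=3$. The determinant of a generic matrix, or of a generic symmetric matrix, is irreducible. A shift of the constant term of $\sigma$ shows that $\det\sigma(\lambda)$ is irreducible too. Its Galois group therefore permutes the $R_j$ transitively, and (\ref{XY}) holds for every $i$. The vectors $e_j$ span $F^r$, and so do the $f_j$, because $\sum\lambda_j^2R_j=\sigma_3^{-1}$. Hence $\mathcal R$ is the space of all matrices in class (i), and of all symmetric matrices in class (ii).

Finally, $\sigma^{-1}=O(\lambda^{-3})$ gives two independent relations $\sum R_j=\sum\lambda_jR_j=0$. So $\dim\mathcal R\le3r-2$, and
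\begin{equation}
\text{(i)}\quad r^2\le3r-2,\qquad\qquad\text{(ii)}\quad\tfrac12r(r+1)\le3r-2. \label{count}
\end{equation}
These inequalities mean $r\le2$ and $r\le4$. Part (b) is proved.

\section{Conclusion}

For generic linear problems with simple characteristics, the gauge-invariant description of \cite{DG} extends exactly to the cases (\ref{list}). Beyond order two, the nonlocal part of the time evolution of $\psi$ has to be absorbed by a motion of the characteristics. For $d=3$ there are enough characteristics precisely when (\ref{count}) holds. For $d=4$ there is a further obstruction, which self-adjointness removes only in the scalar case.

The results are local and algebraic. Integrability is meant in the sense of a triad representation and infinitely many commuting flows; no inverse scattering theory is developed here. Part (b) does not exclude triads for special operators outside the list, such as products, or for problems with multiple characteristics. Their classification, and exact solutions of (\ref{NVN4}), are left for further work.

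\begin{thebibliography}{99}
\bibitem{ZS} V.~E. Zakharov and A.~B. Shabat, Funct. Anal. Appl. \textbf{8} (1974) 226.
\bibitem{ZT} V.~E. Zakharov and L.~A. Takhtadzhyan, Theor. Math. Phys. \textbf{38} (1979) 17.
\bibitem{K82} B.~G. Konopelchenko, Phys. Lett. A \textbf{92} (1982) 323.
\bibitem{Man} S.~V. Manakov, Usp. Mat. Nauk \textbf{31}, no.~5 (1976) 245.
\bibitem{Niz} L.~P. Nizhnik, Sov. Phys. Dokl. \textbf{25} (1980) 706.
\bibitem{VN} A.~P. Veselov and S.~P. Novikov, Sov. Math. Dokl. \textbf{30} (1984) 588.
\bibitem{BLP} M. Boiti, J.~J.-P. Leon and F. Pempinelli, Inverse Problems \textbf{3} (1987) 371.
\bibitem{DG} V.~G. Dubrovsky and A.~V. Gramolin, Gauge-invariant description of some (2+1)-dimensional integrable nonlinear evolution equations, arXiv:0802.2334.
\bibitem{YA} H. Yilmaz and C. Athorne, J. Phys. A \textbf{35} (2002) 2619.
\bibitem{DG2} V.~G. Dubrovsky and A.~V. Gramolin, Gauge-invariant description of several (2+1)-dimensional integrable nonlinear evolution equations, arXiv:0907.3205.
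\bibitem{AY} C. Athorne and H. Yilmaz, Laplace invariants for general hyperbolic systems, arXiv:1111.2914.
\bibitem{LY} V. Lychagin and V. Yumaguzhin, On equivalence of third order linear differential operators on two-dimensional manifolds, arXiv:1904.08664.
\bibitem{HS} D. Hobby and E. Shemyakova, Laplace invariants of differential operators, arXiv:2003.03467.
\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara and T. Miwa, J. Phys. Soc. Japan \textbf{50} (1981) 3806.
\bibitem{KL} V. Kac and J. van de Leur, The geometry of spinors and the multicomponent BKP and DKP hierarchies, arXiv:solv-int/9706006.
\bibitem{KN} I. Krichever and N. Nekrasov, Novikov--Veselov symmetries of the two-dimensional $O(N)$ sigma model, arXiv:2106.14201.
\bibitem{Car} S. Carpentier, Lax--Sato formulation of the Novikov--Veselov hierarchy, arXiv:2004.08489.
\bibitem{KMM} B.~G. Konopelchenko, L. Mart\'{\i}nez Alonso and E. Medina, Singular sector of the KP hierarchy, $\bar\partial$-operators of non-zero index and associated integrable systems, arXiv:solv-int/9806001.
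\bibitem{Tay75} M.~E. Taylor, Comm. Pure Appl. Math. \textbf{28} (1975) 457.
\bibitem{Tay84} T.-S. Tay, J. Combin. Theory Ser. B \textbf{36} (1984) 95.
\bibitem{BL} J. Bernstein and V. Lunts, Invent. Math. \textbf{94} (1988) 223.
\end{thebibliography}

\end{document}
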